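# Singular free boundary systems with any number of components: existence under the sharp integrability condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Hajj, Jeon and Shahgholian proved existence for non-variational free boundary systems with two components, monotone coupling and power singularities. They left open the case of more components. We prove existence for any number of components and any continuous coupling, assuming only that the $i$-th right-hand side is bounded in absolute value by a nonincreasing function of the $i$-th unknown that is integrable at zero. The integrability condition cannot be weakened. The result covers elliptic and parabolic systems, uniformly elliptic operators without concavity or homogeneity, and $p$-Laplacians for all $1<p<\infty$. We also prove sharp pointwise gradient bounds.

## 1. Introduction

### 1.1. The problem

Let $\Omega\subset\mathbb R^n$ be a bounded domain with a uniform exterior cone condition, for instance a Lipschitz domain.

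- In the *elliptic case*, $D=\Omega$, $\Gamma=\partial\Omega$ and $\mathcal P=\mathcal L$.
- In the *parabolic case*, $D=\Omega\times(0,T]$, $\Gamma$ is the parabolic boundary and $\mathcal P=\mathcal L-\partial_t$.

Points of $D$ are denoted by $z$, and $\nabla$ is the spatial gradient. The operator $\mathcal L$ is of one of the following types.

- **(A)** $\mathcal Lu=F(D^2u)$, with $F$ uniformly elliptic and $F(0)=0$. Here we set $p=2$.
- **(B)** $\mathcal Lu=\Delta_pu$, with $1<p<\infty$.
- **(C)** In the elliptic case only, $\mathcal Lu=\sum_{k=1}^Jc_k\Delta_{p_k}u$, with $1<p=p_1<\dots<p_J$ and $c_k>0$. We normalize $\sum c_k=1$.

Given $m$ such operators, possibly of different types, we seek nonnegative functions $u_1,\dots,u_m\in C(\overline D)$ with $\nabla u_i\in C(D)$ and
$$
\begin{cases}
\mathcal P_iu_i=f_i(z,u_1,\dots,u_m)&\text{in }D\cap\{u_i>0\},\\
\nabla u_i=0&\text{on }D\cap\{u_i=0\},\\
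u_i=g_i&\text{on }\Gamma.
\end{cases}\tag{1.1}
$$
For (B) and (C) the equation holds in the weak sense. For (A) it holds in the $L^{n+2}$-viscosity sense, which is the usual viscosity sense when the right-hand side is continuous.

### 1.2. Previous results

The best general existence result known to us is that of El Hajj, Jeon and Shahgholian [EJS]. They take $m=2$ and
$$f_1=\varphi_1(z)k_1(u_2)h_1(u_1),\qquad f_2=\varphi_2(z)k_2(u_1)h_2(u_2).$$
Here $0\le\varphi_i\in L^\infty$, $k_i$ is continuous and nondecreasing with $k_i(0)=0$, and $0<h_i(s)\le Cs^a$ with $|a|<1$. The boundary data are strictly positive.

They prove conditional "meta-theorems" by monotone iteration, and apply them with Lipschitz data to two classes of operators: concave, $1$-homogeneous $F$ in $C^{1,1}$ domains, and $\Delta_p$ in Lipschitz domains, with $p>2n/(n+2)$ in the parabolic case. Their open problems [EJS, §4] include systems with $m\ge3$, optimal regularity, and sums of operators.

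Other results for systems use special structure, such as a variational one [ASUW] or radial symmetry (Khademloo [Kh], and the work of El Hajj and Shahgholian described in [EJS, §1.1]).

For a single equation with power absorption, see [AT, ASU] for fully nonlinear operators, and [DD] for the sharp gradient bound when $n=1$ and $p>2$. Kim and Urbano [KU] recently proved existence and optimal growth for $|\nabla u|^{p-2}F(D^2u)-u_t=u^a$, with $p>2$, $-1<a<0$ and $F$ convex or concave. They note that their method adapts to $\Delta_p$ for $p>2$, and describe the singular range as ongoing work. For scalar one-phase *minimizers*, continuity of the potential gives $C^1$ regularity along the free boundary [ASTU].

### 1.3. New results

Our only hypothesis on the right-hand sides is the following.

**(H)** The function $f_i(z,s)$ is defined for $z\in D$ and $s\in[0,\infty)^m$ with $s_i>0$. It is measurable in $z$ and continuous in $s$, and
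$$|f_i(z,s)|\le h_i(s_i),\qquad\int_0^1h_i<\infty,$$
where $h_i:(0,\infty)\to(0,\infty)$ is continuous and nonincreasing.

**Theorem 1 (existence).** *Let $m\ge1$ and assume (H). Then (1.1) has a solution for all nonnegative $g_1,\dots,g_m\in C(\Gamma)$. If all $f_i\ge0$ and all $g_i\le M_0$, where $M_0>0$, then (H) is needed only for $s\in[0,M_0]^m$.*

This contains the existence statements of [EJS] for all the operators treated there, and settles their problem on $m\ge3$. No monotonicity, product structure or sign is required of the coupling. For example, the theorem applies to
$$\mathcal P_iu_i=\frac{2+\sin u_{i+1}}{u_i\log^2(e+1/u_i)},\qquad i\in\mathbb Z/m\mathbb Z.$$

Put $\kappa_*=1$ in the parabolic case with $p\ne2$, and $\kappa_*=p$ in all other cases. Let $\alpha_0$ be the interior regularity exponent for bounded right-hand sides, as in (S2) below.

**Theorem 2 (sharp estimates).** *Let $u_i$ be a component of the solution constructed in Theorem 1, and let $p,\kappa_*,\alpha_0$ correspond to $\mathcal P_i$. The following hold on compact subsets of $D$.*

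*(a) Let $H(s)\ge\int_0^sh_i$ be nondecreasing, with $H(s)/s^\kappa$ nonincreasing for some $\kappa\in(0,\kappa_*)$. Then $|\nabla u_i|^p\le CH(u_i)$. In particular, in the elliptic case, and in the parabolic case with $p=2$,*
$$|\nabla u_i|^p\le C\int_0^{u_i}h_i .$$

*(b) Suppose that $|f_i|\le As_i^a$ for $s_i\le1$, where $-1<a<\kappa_*-1$. Put $\beta=p/(p-1-a)$. Then*
$$|\nabla u_i|^p\le Cu_i^{1+a},$$
*so $u_i^{1/\beta}$ is locally Lipschitz in $x$. Moreover, $\nabla u_i$ is Hölder continuous in $x$ with exponent $\min\{\alpha_0,\beta-1\}$. In the parabolic case $u_i\in C^{1+\alpha,(1+\alpha)/2}_{\rm loc}$ for some $\alpha>0$.*

The constants depend on $f_i$ only through the stated bounds, and do not depend on $m$. The two displayed estimates are optimal: the one-dimensional free boundary solution of $\Delta_pu=h(u)$ satisfies $\frac{p-1}{p}|u'|^p=\int_0^uh$. For parabolic equations with $p<2$, part (b) appears to be new even when $m=1$.

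**Theorem 3 (integrability is necessary).** *Let $h:(0,\infty)\to(0,\infty)$ be continuous and nonincreasing, with $\int_0^1h=\infty$. Let $0\le g\in C(\partial\Omega)$, $g\not\equiv0$. For all large $A$, the elliptic problem (1.1) with $m=1$, $\mathcal L=\Delta_p$ and $f=Ah(u)$ has no solution.*

Dilating $\Omega$ removes the factor $A$. Thus Theorem 1 holds for a nonincreasing majorant if and only if that majorant is integrable at zero.

We do not treat right-hand sides that blow up when a *different* component vanishes, as in [Kh]. For parabolic equations with $p\neq2$ and $a\ge0$, Theorem 2(b) applies with every negative exponent in place of $a$, and we do not claim optimality there.

### 1.4. Method

We replace monotone iteration by Schauder's theorem. This requires compactness for *all* positive solutions of $|\mathcal Pu|\le h(u)$, with bounds that depend only on $\int h$.

The main new estimate, Lemma 4, uses the Ishii–Lions method [IL]. In place of the power substitutions of [AT, ASU], we use a bi-Lipschitz change of unknown built from $h$. The compactness and iteration scheme of Section 4, and its treatment of $p>2$, parallel [KU]. For $p<2$ we use the homogeneity argument of Bénilan and Crandall [BC].

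## 2. Preliminaries

### 2.1. Structure and scaling

The *family* of $\mathcal L$ consists of all $F$ with $F(0)=0$ and the same ellipticity constants in case (A), of $\Delta_p$ alone in case (B), and of all convex combinations of the $\Delta_{p_k}$ in case (C). Each family is compact under locally uniform convergence of $F$ or convergence of the coefficients. *Universal* constants depend only on $n$ and the family.

Where $\nabla u\ne0$, write $\mathcal Lu=G(\nabla u,D^2u)$. Put $\omega(s)=1$, $s^{p-2}$ or $\sum c_ks^{p_k-2}$ in the three cases. Then $G(\xi,0)=0$ and
$$\omega(|\xi|)\,\mathcal M^-(X-Y)\le G(\xi,X)-G(\xi,Y)\le\omega(|\xi|)\,\mathcal M^+(X-Y),\tag{2.1}$$
where $\mathcal M^\pm$ are Pucci operators with universal constants $\lambda,\Lambda$. The function $E(s)=s^2\omega(s)$ satisfies $E(s)\ge s^p$ for $s\ge1$.

Let $G_b(\xi,X)=b^{-1}G(b\xi,bX)$. For $b_1,b_2\in[1,2]$ and $\frac14\le|\xi_1|,|\xi_2|\le2$,
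$$|G_{b_1}(\xi_1,Y)-G_{b_2}(\xi_2,Y)|\le C\big(|b_1-b_2|+|\xi_1-\xi_2|\big)\|Y\|.\tag{2.2}$$
In case (A) this holds because $F$ is Lipschitz and $F(0)=0$. In the other cases $G$ is linear in $Y$ and smooth in $\xi\ne0$.

Put $p'=p/(p-1)$, $q=2+p'$, and
$$Q(\mu,r)=B_r\times(-\mu^{2-p}r^p,0],\qquad Q=Q(1,1).$$
In local arguments we regard elliptic solutions as time-independent parabolic ones, and the heights of cylinders are then irrelevant.

If $\mathcal Pu=f$, the *$(\mu,r)$-rescaling*
$$\tilde u(x,t)=\mu^{-1}u(x_0+rx,\ t_0+\mu^{2-p}r^pt)$$
solves an equation of the same family with right-hand side
$$\vartheta\,\mu^{1-p}r^pf.\tag{2.3}$$
In cases (A) and (B), $\vartheta=1$, and we set $c_1=1$. In case (C), $\vartheta=\ell^p/\sum c_k\ell^{p_k}$ with $\ell=\mu/r$. Thus $\vartheta\le1$ if $r\le\mu$, and $\vartheta\le1/c_1$ whenever $c_1>0$.

### 2.2. Known facts

We use the following facts about continuous solutions of $\mathcal Pw=f$, where $f=f(z)$ is continuous.

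**(S1) Solvability and comparison.** For $f\in C(\overline D)$ and $g\in C(\Gamma)$ there is a solution $w\in C(\overline D)$ with $w=g$ on $\Gamma$. If $\mathcal Pw_j=f_j$, $w_1\le w_2$ on $\Gamma$, and $f_1\ge f_2$ on $\{w_1>w_2\}$, then $w_1\le w_2$.

For (A) see [CIL, CKLS]. For (B) and (C) this is monotone operator theory, together with boundary continuity ([LU], [DiB, Chs. III–IV]) and uniform approximation of $g$.

**(S2) Interior regularity.** There is a universal $\alpha_0\in(0,1)$ such that bounds on $|w|$ and $|f|$ give bounds on $w$ in $C^{1+\alpha_0,(1+\alpha_0)/2}$ on compact subsets, up to the top time and uniformly in the family.

See [CC, CKS] for (A), [Li] for elliptic (B) and (C), and [At, AR] for parabolic (B) with $p>2$ and $1<p<2$, respectively.

**(S3) Stability.** Suppose that $\mathcal P_jw_j=f_j$, that $\mathcal L_j\to\mathcal L$ in the family, and that $w_j\to w$ locally uniformly. If the $f_j$ are locally uniformly bounded and converge a.e. to a possibly discontinuous $f$, then $\mathcal Pw=f$.

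For (A) see [CCKS, CKS]. For (B) and (C) this follows from (S2).

**(S4) Test functions.** Let $\phi\in C^{2,1}$. Assume that $\nabla\phi(z_0)\ne0$, or that $p\ge2$, or that $\phi=\psi(t)+A|x-x_0|^q$. In the last case $\mathcal L\phi$ extends continuously by $0$ to $x=x_0$. If $w-\phi$ has a local maximum at $z_0$, then $\mathcal P\phi(z_0)\ge f(z_0)$. At a local minimum the reverse inequality holds.

Here and below, local extrema need only be relative to $\{t\le t_0\}$. For weak solutions, (S4) follows by comparison with $\phi\pm(|x-x_0|^q+(t-t_0)^2)$ in a small backward cylinder; compare [JLM]. In particular, weak solutions are viscosity solutions in the sense of [At, AR].

### 2.3. The class $\mathcal S_\delta$ and a change of unknown

For $\delta>0$, write $u\in\mathcal S_\delta(U)$ if $0<u\le1$ and $\mathcal Pu=f$ in $U$ for some operator of the family, where $f$ is continuous and
$$|f|\le\delta h(u).$$
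Here $h:(0,1]\to(0,\infty)$ may be any continuous nonincreasing function with $\int_0^1h\le1$. Note that $h(s)\le1/s$. We set $h(s)=h(1)$ for $s>1$.

For $K\in(0,\frac12]$, define $\Phi$ by $\Phi(0)=0$ and $\Phi'(s)=1-K\int_0^sh$. Put
$$v=\Phi(u),\qquad b=1/\Phi'(u).$$
Then $\Phi$ is concave, $(1-K)u\le v\le u$, and $1\le b\le(1-K)^{-1}\le2$. Also $(\Phi^{-1})'(v)=b$ and $(\Phi^{-1})''(v)=Kh(u)b^3$.

Suppose that $\phi$ touches $v$ at a point where $\xi=\nabla\phi\ne0$, and put $X=D^2\phi$. Applying (S4) and (2.1) to $\Phi^{-1}(\phi)$ and dividing by $b$ gives
$$\phi_t\le G_b(\xi,X)+\big(\Lambda KE(b|\xi|)+\delta\big)h(u)\quad\text{(contact from above)},\tag{2.4}$$
$$\phi_t\ge G_b(\xi,X)+\big(\lambda KE(b|\xi|)-\delta\big)h(u)\quad\text{(contact from below)}.\tag{2.5}$$

## 3. Compactness

**Lemma 4.** *There are universal $R\ge1$ and $\delta_0>0$ such that, if $u\in\mathcal S_{\delta_0}(B_R\times(-R,0])$ and $|\nabla u|\le8$, then $|\nabla u(0,0)|\le2$.*

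*Proof.* We will choose $\varepsilon,K\le\frac12$, $\eta\le\frac18$ and $\delta_0$, and put $R=3+1/\eta$. The constants $c,C,C_1$ below are universal and independent of these choices.

Define $W$ on $[0,2]$ by $W(0)=0$, $W'(0)=1$ and
$$-W''(d)=\gamma(d):=\tfrac1{16}d^{-1/2}+\tfrac\varepsilon4h(\varepsilon d).$$
The function $\gamma$ is nonincreasing and $\int_0^2\gamma\le\frac{\sqrt2}8+\frac14<\frac12$. Hence $\frac12\le W'\le1$ and $d\gamma(d)\le\frac12$.

It suffices to prove that
$$\Psi(x,y,t):=v(x,t)-v(y,t)-W(|x-y|)-\eta^2|x|^2+\eta t\le0$$
for $|x|\le1/\eta$, $|x-y|\le2$ and $-1/\eta\le t\le0$. Indeed, taking $x=0$ and $t=0$ then gives $|\nabla v(0,0)|\le1$.

Suppose not. For small $\nu>0$, the function $\Psi+\nu/t$ has a positive maximum at a point $(x,y,t)$ with $t<0$. Since $0<v\le1$, this point is interior and $d=|x-y|\in(0,2)$.

Let $u_1=u(x,t)$ and $u_2=u(y,t)$, and let $b_1,b_2$ be the corresponding values of $b$. Put
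$$e=(x-y)/d,\qquad\xi_2=W'(d)e,\qquad\xi_1=\xi_2+2\eta^2x.$$
Positivity of the maximum gives $W(d)+\eta^2|x|^2\le u_1-u_2\le8d$. Therefore
$$d/2\le u_1-u_2\le8d,\qquad|\xi_1-\xi_2|\le\min\{2\eta,\ 6\eta\sqrt d\}.\tag{3.1}$$
In particular $\frac14\le|\xi_j|\le\frac54$.

We apply the parabolic theorem of sums [CIL, Theorem 8.3] with parameter $d/2$. Its hypothesis on time derivatives follows from (2.4) and (2.5), because $\nabla v$ is continuous by (S2) and is nonzero near both points. We obtain
$$(\tau_1,\xi_1,X+2\eta^2I),\qquad(\tau_2,\xi_2,Y)$$
in the closed superjet of $v$ at $(x,t)$ and the closed subjet of $v$ at $(y,t)$, respectively. They satisfy $\tau_1-\tau_2=-\eta+\nu/t^2\ge-\eta$ and
$$-\Big(\frac2d+\|\mathbf A\|\Big)I\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le\mathbf A+\frac d2\mathbf A^2,\qquad\mathbf A=\begin{pmatrix}Z&-Z\\-Z&Z\end{pmatrix},$$
where
$$Z=-\gamma(d)\,e\otimes e+\frac{W'(d)}d(I-e\otimes e).$$

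Since $\|Z\|\le1/d$, we have $\|Y\|\le4/d$. Testing the upper inequality on vectors $(\zeta,\zeta)$ gives $X\le Y$. Testing it on $(e,-e)$ gives
$$\langle(X-Y)e,e\rangle\le-4\gamma(d)+4d\gamma(d)^2\le-2\gamma(d).$$
Thus $\mathcal M^+(X-Y)\le-2\lambda\gamma(d)$.

Subtract (2.5) from (2.4), and use (2.1), (2.2) and $h(u_1)\le h(u_2)$. This gives
$$c\gamma(d)+(cK-2\delta_0)h(u_2)\le C\eta+CKh(u_1)+\frac Cd\big(|b_1-b_2|+|\xi_1-\xi_2|\big).\tag{3.2}$$
By (3.1), $h(u_1)\le h(\varepsilon d)$. Splitting the next integral at $\min\{u_1,u_2+\varepsilon d\}$, we also get
$$|b_1-b_2|\le4K\int_{u_2}^{u_1}h\le4Kd\,\big(\varepsilon h(u_2)+8h(\varepsilon d)\big).$$
So (3.2) implies
$$\frac c{16\sqrt d}+\frac{c\varepsilon}4h(\varepsilon d)+(cK-2\delta_0)h(u_2)\le\frac{C_1\eta}{\sqrt d}+C_1Kh(\varepsilon d)+C_1K\varepsilon h(u_2).$$
Choose the parameters, in this order, so that
$$C_1\varepsilon\le c/2,\qquad C_1K\le c\varepsilon/4,\qquad\delta_0\le cK/4,\qquad C_1\eta<c/16.$$
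The last inequality for $d$ is then impossible. ∎

**Lemma 5.** *On each compact subset of $Q$, all $u\in\mathcal S_1(Q)$ satisfy*
$$|\nabla u|\le C,\qquad|u(x,t)-u(x,s)|\le C|t-s|^{1/2},$$
*where $C$ depends only on $n$, the family and the compact set.*

*Proof.* For small $\iota>0$ let $\varrho(z)=\min\{1-|x|,(1+t)^{1/p}\}-\iota$. Let $z_0$ maximize $\varrho|\nabla u|$ on the compact set $\{\varrho\ge0\}$. We may assume that the maximum is positive. Put $\varrho_0=\varrho(z_0)\le1$ and $4L=|\nabla u(z_0)|$.

On $z_0+Q(1,\varrho_0/2)$ we have $\varrho\ge\varrho_0/2$, and hence $|\nabla u|\le8L$. If $L\varrho_0\ge\max\{2R,\delta_0^{-1/p}\}$, the $(1,1/L)$-rescaling at $z_0$ satisfies the hypotheses of Lemma 4. Its gradient at the origin has length $4$, a contradiction. Thus $\varrho|\nabla u|\le C$.

For the time estimate, suppose that $|\nabla u|\le L$ on $\overline{B_\rho(x_0)}\times[t_1,t_2]$, where now $L\ge1$, and that
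$$|u(x_0,t_2)-u(x_0,t_1)|\ge4L\rho.$$
There are $k\ge2L\rho$ and $[s_1,s_2]\subset[t_1,t_2]$ such that, during $[s_1,s_2]$, the value $u(x_0,\cdot)$ stays in $[k,k+2L\rho]$ and passes from one endpoint to the other.

On $\overline{B_\rho(x_0)}\times[s_1,s_2]$ we then have $u\ge\rho$, $|f|\le1/\rho$ and $|u-u(x_0,s_1)|\le3L\rho$. Also $|\mathcal L(\pm2L\rho^{1-q}|x-x_0|^q)|\le C(L)/\rho$ there. By (S4), with a larger $C=C(L)$,
$$|u-u(x_0,s_1)|\le L\rho+2L\rho^{1-q}|x-x_0|^q+C(t-s_1)/\rho$$
in this cylinder. Evaluating at $(x_0,s_2)$ gives $t_2-t_1\ge\rho^2/C$. This applies to every small $\rho$ and proves the estimate. ∎

**Lemma 6.** *A subset of $\mathcal S_1(D)\cap C(\overline D)$ with equicontinuous boundary values is relatively compact in $C(\overline D)$.*

*Proof.* Lemma 5 and scaling give equicontinuity at points of $D$. Fix $z_0\in\Gamma$ and $\eta\in(0,1)$, and take $K=\frac12$. Since $\frac12\le\Phi'\le1$, it suffices to show that
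$$u\le u(z_0)+5\eta,\qquad v\ge v(z_0)-5\eta\tag{3.3}$$
in a neighborhood of $z_0$ independent of $u$.

Choose $\rho\le1$ so that $|u-u(z_0)|\le\eta$ on $\Gamma\cap\mathcal N$ for all functions of the set, where $\mathcal N=\{|x-x_0|\le\rho,\ |t-t_0|\le\rho\}$.

*Case 1: $x_0\in\partial\Omega$.* For small $\rho$, Miller's cone barrier [Mi] gives $\nu\in(0,1)$ and a function $\psi$, of class $C^2$ in $\Omega$ near $x_0$, such that
$$\psi\asymp|x-x_0|^\nu,\qquad|\nabla\psi|\asymp|x-x_0|^{\nu-1},\qquad\mathcal M^+(D^2\psi)\le-c|x-x_0|^{\nu-2}.$$
Put $\phi=\eta+A\psi+(t-t_0)^2/\rho^2$, omitting the last term in the elliptic case. For large $A$ we have $\phi\ge1$ on $\overline D\cap\partial\mathcal N$ and $|\nabla\phi|\ge cA\ge1$ in $D\cap\mathcal N$. By (2.1), for $b\in[1,2]$,
$$G(\nabla\phi,D^2\phi)\le-cA^{p-1},\qquad G_b(-\nabla\phi,-D^2\phi)\ge cA^{p-1}.$$

At a positive maximum of $u-u(z_0)-\phi$ in $\overline D\cap\mathcal N$ we would have $u>\eta$, and (S4) would give $-1/\eta\le-cA^{p-1}+2/\rho$. At a negative minimum of $v-v(z_0)+\phi$, (2.5) would give
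$$2/\rho\ge cA^{p-1}+(cA^p-1)h(u).$$
Both are impossible for large $A$, and (3.3) follows.

*Case 2: $z_0=(x_0,0)$ with $x_0\in\Omega$.* Decrease $\rho$ so that $\overline{B_\rho(x_0)}\subset\Omega$, $\rho\le\eta$ and $\lambda(\eta/\rho)^p\ge2$. On $\overline{B_\rho(x_0)}\times[0,\eta/B]$ put
$$\phi=2\eta+\rho^{-q}|x-x_0|^q+Bt.$$
Since $\mathcal P\phi\le C(\rho)-B$, the argument of Case 1 gives $u\le u(z_0)+\phi$ for large $B$.

For the lower bound we may assume $v(z_0)>5\eta$. We claim that $v>v(z_0)-\phi$. This holds on the parabolic boundary of the cylinder. Suppose that $z=(x,t)$ is a first contact point.

If $|x-x_0|^q\ge\eta\rho^q$, then $|\nabla\phi(z)|\ge\eta/\rho$. The last term of (2.5) is therefore nonnegative, and $B\le C(\rho)$.

Otherwise $\phi(z)\le4\eta$, so $u(z)\ge v(z)\ge\eta$. By concavity of $\Phi$, the function $u+b(z)\phi$ has a local minimum at $z$. Then (S4) gives $B\le C(\rho)+1/\eta$.

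For large $B$ both alternatives fail. This proves (3.3), and the Arzelà–Ascoli theorem finishes the proof. ∎

## 4. Behavior near the zero set

**Lemma 7.** *Let $u_j\in\mathcal S_{\delta_j}(Q)$ with $\delta_j\to0$. Suppose that $u_j\to u$ locally uniformly and $u(0,0)=0$. In the elliptic case, or if $p=2$, we have $u\equiv0$. In the remaining cases, for every $\alpha\in(0,1)$,*
$$u(x,t)\le C(n,p,\alpha)\,(|x|^{p'}+|t|)^\alpha\quad\text{in }Q.\tag{4.1}$$

*Proof.* Pass to a subsequence along which the operators converge, and let $\mathcal P$ be the limit. We first record two properties.

**(i)** $\mathcal Pu=0$ in $\{u>0\}$.

This follows from (S3), since $|f_j|\le\delta_j/u_j$.

**(ii)** If $u-\phi$ has a local minimum at $z\in Q$ and $\nabla\phi(z)\ne0$, then $\mathcal P\phi(z)\le0$, even if $u(z)=0$.

To see this, make the minimum strict and transform $u_j$ with $K_j=\sqrt{\delta_j}$. Then $v_j\to u$ and $b_j\to1$ locally uniformly, so $v_j-\phi$ has local minima at points $z_j\to z$. At $z_j$ the last term of (2.5) is nonnegative for large $j$. Dropping it and passing to the limit proves (ii).

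Fix $N>0$ so large that $\mathcal M^-(D^2|x|^{-N})>0$ for $x\ne0$. Since $u\le1$, it suffices to prove (4.1) in a fixed neighborhood of the origin.

**The elliptic case.** If $u\not\equiv0$, there is a ball $B_r(y)\Subset B_1$ in which $u>0$, with a zero of $u$ on its boundary. Put $\phi=\varepsilon(|x-y|^{-N}-r^{-N})$, with $\varepsilon>0$ so small that $\phi\le u$ on $\partial B_{r/2}(y)$. Since $\mathcal L\phi>0$, (ii) gives $\phi\le u$ for $r/2\le|x-y|\le r$. Outside the ball, $\phi\le0\le u$. Thus $\phi$ touches $u$ from below at the zero, contradicting (ii).

**The parabolic case with $p\ge2$.** Suppose that $u(x_1,t_1)>0$. Consider a segment
$$\{(x_1+(t-t_1)e,\ t):t_1\le t\le t_2\}\subset Q,$$
where $e\in\mathbb R^n$ is arbitrary if $p=2$, and $e=0$ if $p>2$. We claim that $u>0$ on this segment.

Put $y=x-x_1-(t-t_1)e$ and $\zeta=\rho^2-|y|^2$. In the tube $\{\zeta\ge0,\ t_1\le t\le t_2\}$ let
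$$\phi=k(t)\zeta^2,\qquad k(t)=\varepsilon\exp(-B(t-t_1)).$$
Take $\rho,\varepsilon\in(0,1)$ so small that the tube lies in $Q$ and $\phi\le u$ at time $t_1$. By (2.1),
$$\mathcal P\phi/k\ge|\nabla\phi|^{p-2}\big(8\lambda|y|^2-4n\Lambda\zeta\big)-4\rho|e|\zeta+B\zeta^2.$$
For small $\zeta$ the first two terms have nonnegative sum, and elsewhere they are bounded independently of $B$. So for large $B$ we have $\mathcal P\phi>0$ wherever $\zeta>0$.

Let $\iota=k(t_2)\rho^4/2$. At a first contact point of $u$ and $\phi-\iota$ we would have $\zeta>0$. If $y\ne0$ there, then $\nabla\phi\ne0$, contradicting (ii). If $y=0$, then $u>0$, contradicting (i) and (S4). Hence $u>\phi-\iota$, which proves the claim.

For $p=2$, the claim and $u(0,0)=0$ give $u\equiv0$.

For $p>2$, the claim shows that $u(x_0,t_0)=0$ implies $u(x_0,t)=0$ for $t<t_0$. Consider a test function $\phi$ at such a zero.

- If $\phi$ touches from below, then either (ii) applies, or $\nabla\phi=0$ and $\phi_t\ge0$. In both cases $\mathcal P\phi\le0$.
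- If $\phi$ touches from above, then $\nabla\phi=0$ and $\phi_t\le0$, so $\mathcal P\phi\ge0$.

Thus $u$ is a viscosity solution of $u_t=\Delta_pu$ in all of $Q$, and hence a weak solution [JLM].

Lee, Lian, Yun and Zhang [LLYZ, Theorem 1.1] proved that, for $p>2$, every solution with $|u|\le1$ in $Q$ satisfies $|u_t|\le C(n,p)$ in $B_{1/2}\times(-\frac14,0]$. So $|\Delta_pu(\cdot,t)|\le C$ in $B_{1/2}$ for a.e. $t\in(-\frac14,0)$. The elliptic Harnack inequality [Se] gives
$$\sup_{B_r}u(\cdot,t)\le C\big(u(0,t)+r^{p'}\big)=Cr^{p'}\qquad(r\le1/8).$$
By continuity this holds for every $t\in(-\frac14,0]$, and (4.1) follows.

**The parabolic case with $p<2$.**

*Step 1: the equation holds across the zero set.* Suppose that $u(y,t_1)>0$ and $B_r(y)\Subset B_1$. Choose $\rho<r$ and $t_0<t_1$ such that $u>0$ on $\overline{B_\rho(y)}\times[t_0,t_1]$. For $\rho\le|x-y|\le r$ and $t_0\le t\le t_1$ put
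$$\phi=\varepsilon(t-t_0)^{1/(2-p)}\big(|x-y|^{-N}-r^{-N}\big).$$
For small $\varepsilon$ we have $\phi\le u$ on the parabolic boundary of this region, and
$$\mathcal P\phi\ge(t-t_0)^{(p-1)/(2-p)}(c\varepsilon^{p-1}-C\varepsilon)>0\qquad(t>t_0).$$
By (ii), $u\ge\phi$, so $u(\cdot,t_1)>0$ in $B_r(y)$. By connectedness, each time slice of $u$ is either positive or identically zero. In particular $u(\cdot,0)=0$.

On each maximal open time interval of positivity, $u$ is a weak solution by (i). For a test function compactly supported in $B_1\times(-1,0)$, the endpoint terms of the weak formulation on such an interval vanish. The gradient is locally bounded by Lemma 5, so we may sum over the intervals. Thus $u$ is a weak solution of $u_t=\Delta_pu$ in $Q$.

*Step 2: comparison in $\mathbb R^n$.* We recall a standard argument; compare [DH]. Let $U_1,U_2$ be bounded continuous weak solutions in $\mathbb R^n\times[0,\frac12]$, with $U_1\le U_2$ at time $0$. Put $Z=(U_1-U_2)_+$. Let $\chi$ be a cutoff for $B_R$ in $B_{2R}$, let $k\ge2$, and put $l=kp/(2-p)$.

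Since $p'>2$, the field $V(\xi)=|\xi|^{p-2}\xi$ satisfies
$$|V(\xi)-V(\zeta)|^{p'}\le C\,(V(\xi)-V(\zeta))\cdot(\xi-\zeta).$$
Test the difference of the equations with $Z^{k-1}\chi^l$, using Steklov averages. By Young's and Hölder's inequalities, $I(t)=\int Z^k\chi^l\,dx$ satisfies
$$I'\le CR^{-p}\int Z^{k+p-2}\chi^{l-p}\,dx\le CR^{-p+n(2-p)/k}\,I^{1-(2-p)/k}.$$
Since $I(0)=0$, this gives $I\le CR^{n-l}$. Choose $k$ so that $l>n$ and let $R\to\infty$. We obtain $U_1\le U_2$.

*Step 3: entire solutions vanish at least linearly in time.* Let $0\le w\le1$ be a continuous weak solution in $\mathbb R^n\times(-1,0]$ with $w(\cdot,0)=0$. For $\theta\in(0,1)$ put $c_\theta=\theta^{-1/(2-p)}>1$. The functions
$$U_1=c_\theta\,w(x,\theta t-\tfrac12),\qquad U_2=w(x,t-\tfrac12)+c_\theta-1$$
are solutions, and $U_1\le U_2$ at $t=0$. Step 2, evaluated at $t=\frac12$, gives $w(x,\frac{\theta-1}2)\le1-\theta^{1/(2-p)}$. Hence
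$$w(x,t)\le\frac{2|t|}{2-p}\qquad(-\tfrac12<t\le0).\tag{4.2}$$

*Step 4: localization.* Fix $\sigma\in(0,\frac12)$ with $2\sigma/(2-p)<\sigma^\alpha$. There is $R$ such that every continuous weak solution $0\le w\le1$ in $B_R\times(-1,0]$ with $w(\cdot,0)=0$ satisfies
$$w(0,t)\le\sigma^\alpha\qquad(-\sigma\le t\le0).\tag{4.3}$$
Otherwise, letting $R\to\infty$ and using (S2) and (S3) would contradict (4.2).

Put $\mu_k=\sigma^{k\alpha}$ and $\tau_k=\tau\sigma^k$, and define $r_k$ by
$$r_k^p=\tau_k\mu_k^{p-2}=\tau\sigma^{k(1-\alpha(2-p))}.$$
Choose $\tau\le1$ so small that $R\sum r_k\le\frac12$. Let $\rho_0=1$ and $\rho_{k+1}=\rho_k-Rr_k$.

We claim that $u\le\mu_k$ in $B_{\rho_k}\times(-\tau_k,0]$. This holds for $k=0$. To pass from $k$ to $k+1$, apply (4.3) to the $(\mu_k,r_k)$-rescaling at $(x,0)$, for each $x\in B_{\rho_{k+1}}$. Hence $u\le C|t|^\alpha$ for $|x|<\frac12$, which proves (4.1). ∎

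**Proposition 8.** *Let $0<u\le M$ solve $\mathcal Pu=f$ in $D$, with $f$ continuous. Let $H>0$ be nondecreasing on $(0,M]$, with $H(s)/s^\kappa$ nonincreasing for some $\kappa\in(0,\kappa_*)$. Suppose that for each $\mu\in(0,M]$ there is a positive, continuous, nonincreasing $h_\mu$ such that*
$$|f|\le h_\mu(u)\ \text{ on }\{u\le\mu\},\qquad\int_0^\mu h_\mu\le H(\mu).$$
*Then $|\nabla u|^p\le CH(u)$ on each compact subset of $D$. If $H(s)=As^{\kappa}$, the Hölder estimates of Theorem 2(b) also hold, with $a=\kappa-1$. The constants depend only on $\mathcal L,D,M,H,\kappa$ and the compact set.*

*Proof.* *Step 1: decay.* There are $\sigma,\delta\in(0,1)$ such that
$$w\in\mathcal S_\delta(Q),\quad w(0,0)\le\delta\quad\Longrightarrow\quad w\le\sigma\ \text{ in }Q(\sigma,\sigma^{1-\kappa/p}).\tag{4.4}$$
The last cylinder has radius $\sigma^{1-\kappa/p}<1$ and, in the parabolic case, height $\sigma^{2-\kappa}<1$.

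First choose $\sigma$ so that every limit as in Lemma 7 is at most $\sigma/2$ on this cylinder. If the limits vanish identically, take $\sigma=\frac12$. Otherwise $\kappa<1$, and on the cylinder
$$|x|^{p'}+|t|\le2\sigma^{1+c},\qquad c=(1-\kappa)\min\{1,1/(p-1)\}>0.$$
In this case use (4.1) with $\alpha(1+c)>1$, and take $\sigma$ small.

If (4.4) failed along a sequence $\delta_j\to0$, Lemma 5 would produce such a limit with supremum at least $\sigma$ on the cylinder. This is a contradiction.

*Step 2: iteration.* For $z_0$ in the compact set, put
$$\mu_j=\sigma^jM,\qquad r_j=\varepsilon\mu_jH(\mu_j)^{-1/p},\qquad Q_j=z_0+Q(\mu_j,r_j).$$
Choose $\varepsilon$, independently of $z_0$, so that $Q_0\subset D$ and $\varepsilon^p\le c_1\delta$. The hypothesis on $H$ gives $r_{j+1}\le\sigma^{1-\kappa/p}r_j$.

Suppose that $u\le\mu_j$ in $Q_j$, as is the case for $j=0$. By (2.3), the $(\mu_j,r_j)$-rescaling $w_j$ at $z_0$ lies in $\mathcal S_\delta(Q)$, with majorant $h(s)=\mu_jh_{\mu_j}(\mu_js)/H(\mu_j)$. If also $u(z_0)\le\delta\mu_j$, then (4.4) gives $u\le\mu_{j+1}$ in $Q_{j+1}$.

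Let $k$ be the first index with $u(z_0)>\delta\mu_k$. It exists because $u(z_0)>0$. Then $w_j\in\mathcal S_\delta(Q)$ for all $j\le k$. Lemma 5 applied to $w_k$ gives
$$|\nabla u(z_0)|^p\le C(\mu_k/r_k)^p=C\varepsilon^{-p}H(\mu_k)\le C\varepsilon^{-p}\delta^{-\kappa}H(u(z_0)).$$

*Step 3: Hölder estimates.* Let $H(s)=As^\kappa$ and $\beta=p/(p-\kappa)$. Then $r_j$ is a geometric sequence and $\mu_j\asymp r_j^\beta$. In the parabolic case $Q_j$ has height comparable to $r_j^\theta$, where $\theta=\beta(2-\kappa)>0$. For $z=(x,t)$ with $t\le t_0$, put $\varrho=|x-x_0|+|t-t_0|^{1/\theta}$. In the elliptic case omit all time terms.

By Lemma 5, $w_k\ge\delta/2$ in a fixed neighborhood of the origin in $Q$, so its right-hand side is bounded by $2$ there. Hence there is a small $c>0$ such that, for $\varrho\le cr_k$, (S2) gives
$$|\nabla u(z)-\nabla u(z_0)|\le Cr_k^{\beta-1}\Big[\Big(\frac{|x-x_0|}{r_k}\Big)^{\alpha_0}+\Big(\frac{|t-t_0|}{r_k^\theta}\Big)^{\alpha_0/2}\Big],$$
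$$|u(x_0,t)-u(z_0)|\le Cr_k^\beta\Big(\frac{|t-t_0|}{r_k^\theta}\Big)^{(1+\alpha_0)/2}.$$
If instead $cr_{j+1}<\varrho\le cr_j$ for some $j<k$, then $w_j\le1$ and Lemma 5 give
$$|\nabla u(z)|+|\nabla u(z_0)|\le C\varrho^{\beta-1},\qquad u(z)+u(z_0)\le C\varrho^\beta.$$

It follows that $\nabla u$ is Hölder continuous with exponent $\min\{\alpha_0,\beta-1\}$ in $x$ and exponent $\min\{\alpha_0/2,(\beta-1)/\theta\}$ in $t$. Also, $u$ is Hölder continuous in $t$ with exponent $\min\{\frac{1+\alpha_0}2,\frac1{2-\kappa}\}>\frac12$. ∎

## 5. Proofs of Theorems 1 and 2

**Regularization.** Extend $f_i$ by zero for $z\notin D$. Let $\rho_\varepsilon$ be a standard mollifier in $z$. Let $\chi:\mathbb R\to[0,1]$ be continuous, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $0<\varepsilon<1$ and $s\in\mathbb R^m$ define
$$f_i^\varepsilon(z,s)=\chi(s_i/\varepsilon)\,\big(\rho_\varepsilon*f_i(\cdot,s^+)\big)(z),$$
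where $s^+$ is the componentwise positive part, and $f_i^\varepsilon=0$ for $s_i\le\varepsilon$. By dominated convergence, $f_i^\varepsilon$ is continuous. It is bounded by $h_i(\varepsilon)$, and $|f_i^\varepsilon(z,s)|\le h_i(s_i)$ for $s_i>0$.

**The fixed point.** For $w\in C(\overline D)^m$, let $(\mathcal Tw)_i$ be the unique solution, given by (S1), of
$$\mathcal P_i(\mathcal Tw)_i=f_i^\varepsilon(z,w(z))\ \text{ in }D,\qquad(\mathcal Tw)_i=g_i+\varepsilon\ \text{ on }\Gamma.$$
Comparison with the solutions for the right-hand sides $\pm h_i(\varepsilon)$ shows that the range of $\mathcal T$ is bounded. After adding a fixed constant and making a fixed rescaling, each component lies in $\mathcal S_1$, with a constant majorant. So the range is relatively compact by Lemma 6.

Compactness, (S3) and uniqueness show that $\mathcal T$ is continuous. Schauder's theorem gives a fixed point $u^\varepsilon$.

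**Bounds independent of $\varepsilon$.** The right-hand side vanishes on $\{u_i^\varepsilon<\varepsilon\}$, so (S1) gives $u_i^\varepsilon\ge\varepsilon$.

Let $\bar w_i$ solve $\mathcal P_i\bar w_i=-h_i(1)$ with boundary value $1+\max g_i$. Then $\bar w_i\ge1$, so $f_i^\varepsilon\ge-h_i(1)$ on $\{u_i^\varepsilon>\bar w_i\}$. By (S1),
$$0<u_i^\varepsilon\le M_i:=\max\bar w_i.$$
By (2.3), the $(M_i,r)$-rescalings of $u_i^\varepsilon$ lie in $\mathcal S_1$ for a fixed small $r$. By Lemma 6, along a sequence $\varepsilon\to0$ we have $u^\varepsilon\to u$ uniformly on $\overline D$. In particular $u_i\ge0$, and $u_i=g_i$ on $\Gamma$.

**The equation.** On a compact subset of $D\cap\{u_i>0\}$, and for small $\varepsilon$, the values of $u^\varepsilon$ lie in a fixed compact set $S\subset\{s\in[0,\infty)^m:s_i>0\}$. The map $z\mapsto f_i(z,\cdot)$ is bounded and measurable with values in the separable Banach space $C(S)$. By Lebesgue's differentiation theorem, its mollifications converge in $C(S)$ for a.e. $z$. Hence
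$$f_i^\varepsilon(z,u^\varepsilon(z))\to f_i(z,u(z))$$
boundedly and a.e. on the compact set. By (S3), the equation in (1.1) holds.

**The free boundary condition.** Put
$$H(s)=\sup_{0<\tau\le M_i}\ \min\{1,(s/\tau)^{1/2}\}\int_0^\tau h_i.$$
This function is nondecreasing, $H(s)/s^{1/2}$ is nonincreasing, and $H(s)\ge\int_0^sh_i$ for $s\le M_i$. Splitting the supremum at $\tau=\sqrt s$ shows that $H(0+)=0$. Proposition 8, with $h_\mu=h_i$, gives
$$|\nabla u_i^\varepsilon|^p\le CH(u_i^\varepsilon)$$
on compact subsets of $D$, with $C$ independent of $\varepsilon$.

Fix a compact subset of $D$ and a small $\eta>0$. On the part where $u_i\le\eta$, we have $|\nabla u_i^\varepsilon|^p\le CH(2\eta)$ for small $\varepsilon$. On the part where $u_i\ge\eta$, the gradients converge uniformly by (S2). Since $\eta$ is arbitrary, $\nabla u_i^\varepsilon$ is locally uniformly Cauchy in $D$. Therefore $\nabla u_i$ exists, is continuous, and vanishes on $D\cap\{u_i=0\}$. So $u$ solves (1.1).

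**Nonnegative right-hand sides.** Suppose that all $f_i\ge0$ and all $g_i\le M_0$. Apply the construction with each argument $s_j$ replaced by $\min\{s_j,M_0\}$. By (S1), $u_i^\varepsilon\le M_0+\varepsilon$, so the truncation has no effect on the limit. This proves Theorem 1.

**The estimates.** For Theorem 2(a), apply Proposition 8 to $u_i^\varepsilon$ with $h_\mu=h_i$, and pass to the limit. The two monotonicity conditions make $H$ continuous on $(0,\infty)$. If $\kappa_*=p$, the concave function $H(s)=\int_0^sh_i$ is admissible with $\kappa=1$.

For Theorem 2(b), we have $|f_i^\varepsilon|\le A's_i^a$ for $0<s_i\le M_i$. Take $h_\mu(s)=A's^a$ if $a\le0$, and $h_\mu\equiv A'\mu^a$ if $a>0$. Proposition 8 then applies with $H(s)=A''s^{1+a}$, and its estimates pass to the limit. ∎

## 6. Proof of Theorem 3

Suppose that $u$ is a solution. By the maximum principle, $u\le M:=\max g$.

Fix $B_{2\rho}(x_0)\Subset\Omega$. For $y\in B_\rho(x_0)$, the function $w=M(|x-y|/\rho)^{p'}$ satisfies
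$$\Delta_pw=C_0:=n(Mp')^{p-1}\rho^{-p}.$$
Assume that $Ah(M)\ge C_0$. Comparison in $B_\rho(y)\cap\{u>w\}$, which is contained in $\{u>0\}$, gives $u\le w$ in $B_\rho(y)$. So $u(y)=0$, and $u$ vanishes on $B_\rho(x_0)$.

Since $g\not\equiv0$, there is a smooth connected open set $U\Subset\Omega$ containing both $B_\rho(x_0)$ and a ball on which $u\ge2s_0>0$. For $0<s\le s_0$ put
$$T_s=\min\{(u-s)_+/s,\ 1\},\qquad U_s=U\cap\{s<u<2s\}.$$
Take $0\le\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on $U$. Testing the equation with $\chi T_s$ gives
$$\frac1s\int_{U_s}|\nabla u|^p+A\int_{U\cap\{u\ge2s\}}h(u)\le\int_\Omega|\nabla u|^{p-1}|\nabla\chi|=:C.\tag{6.1}$$
In particular, $h(u)$ is integrable on $U\cap\{u>0\}$.

The function $T_s$ equals $0$ on one fixed ball in $U$ and $1$ on another. By Poincaré's inequality, $\int_U|\nabla T_s|\ge c>0$. By Hölder's inequality and (6.1),
$$cs\le\int_{U_s}|\nabla u|\le(Cs)^{1/p}|U_s|^{1/p'}.$$
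Hence $|U_s|\ge c's$. With $s_k=2^{-k}s_0$, the sets $U_{s_k}$ are disjoint. Since $h$ is nonincreasing and not integrable at zero,
$$\int_{U\cap\{u>0\}}h(u)\ge c'\sum_ks_kh(2s_k)=\infty.$$
This is a contradiction. ∎

## References

- **[AR]** A. Attouchi, E. Ruosteenoja, *Gradient regularity for a singular parabolic equation in non-divergence form*, Discrete Contin. Dyn. Syst. 40 (2020); arXiv:1912.10075.
- **[ASTU]** D. Araújo, A. Sobral, E. Teixeira, J. M. Urbano, *Borderline regularity in singular free boundary problems*, arXiv:2508.14736.
- **[ASU]** D. Araújo, G. Sá, J. M. Urbano, *Sharp regularity for a singular fully nonlinear parabolic free boundary problem*, arXiv:2303.14520.
- **[ASUW]** J. Andersson, H. Shahgholian, N. Uraltseva, G. Weiss, *Equilibrium points of a singular cooperative system with free boundary*, Adv. Math. 280 (2015).
- **[AT]** D. Araújo, E. Teixeira, *Geometric approach to nonvariational singular elliptic equations*, Arch. Ration. Mech. Anal. 209 (2013).
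- **[At]** A. Attouchi, *Local regularity for quasi-linear parabolic equations in non-divergence form*, Nonlinear Anal. 199 (2020).
- **[BC]** Ph. Bénilan, M. Crandall, *Regularizing effects of homogeneous evolution equations*, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981.
- **[CC]** L. Caffarelli, X. Cabré, *Fully Nonlinear Elliptic Equations*, AMS, 1995.
- **[CCKS]** L. Caffarelli, M. Crandall, M. Kocan, A. Święch, *On viscosity solutions of fully nonlinear equations with measurable ingredients*, Comm. Pure Appl. Math. 49 (1996).
- **[CIL]** M. Crandall, H. Ishii, P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992).
- **[CKLS]** M. Crandall, M. Kocan, P.-L. Lions, A. Święch, *Existence results for boundary problems for uniformly elliptic and parabolic fully nonlinear equations*, Electron. J. Differential Equations 1999, No. 24.
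- **[CKS]** M. Crandall, M. Kocan, A. Święch, *$L^p$-theory for fully nonlinear uniformly parabolic equations*, Comm. Partial Differential Equations 25 (2000).
- **[DD]** N. A. Dao, J. I. Díaz, *A gradient estimate to a degenerate parabolic equation with a singular absorption term: the global quenching phenomena*, J. Math. Anal. Appl. 437 (2016).
- **[DH]** E. DiBenedetto, M. Herrero, *Non-negative solutions of the evolution $p$-Laplacian equation. Initial traces and Cauchy problem when $1<p<2$*, Arch. Ration. Mech. Anal. 111 (1990).
- **[DiB]** E. DiBenedetto, *Degenerate Parabolic Equations*, Springer, 1993.
- **[EJS]** L. El Hajj, S. Jeon, H. Shahgholian, *Existence theory for non-variational systems with free boundaries*, arXiv:2607.16767.
- **[IL]** H. Ishii, P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990).
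- **[JLM]** P. Juutinen, P. Lindqvist, J. Manfredi, *On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation*, SIAM J. Math. Anal. 33 (2001).
- **[Kh]** S. Khademloo, *A free boundary problem for quasilinear systems with mixed variable exponent*, arXiv:2608.22305.
- **[KU]** S. Kim, J. M. Urbano, *On the fully nonlinear degenerate parabolic quenching problem*, arXiv:2611.27774.
- **[Li]** G. Lieberman, *The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations*, Comm. Partial Differential Equations 16 (1991).
- **[LLYZ]** S.-C. Lee, Y. Lian, H. Yun, K. Zhang, *Time derivative estimates for parabolic $p$-Laplace equations and applications to optimal regularity*, arXiv:2503.04384.
- **[LU]** O. Ladyzhenskaya, N. Ural'tseva, *Linear and Quasilinear Elliptic Equations*, Academic Press, 1968.
- **[Mi]** K. Miller, *Barriers on cones for uniformly elliptic operators*, Ann. Mat. Pura Appl. 76 (1967).
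- **[Se]** J. Serrin, *Local behavior of solutions of quasi-linear equations*, Acta Math. 111 (1964).
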